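\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\drm}{{\rm d}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{A static Newtonian-noise cancellation filter for arbitrary seismic fields at surface gravitational-wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seismic Newtonian noise is subtracted from gravitational-wave data with filters fitted to the correlations of a seismometer array. These filters degrade when the seismic field changes, and their predicted performance rests on assumptions about its wave content. In this article, we show that both limitations can be removed in principle. For a layered elastic site with recesses, foundations and machines, we prove that the noise is exactly a fixed linear functional of the three-axis surface displacement. One finite array with one time-invariant filter then reaches any prescribed accuracy for all mixtures of surface and body waves, without borehole sensors. The filter is given in closed form for layered ground with recesses. We also prove that no array of vertical sensors has this property. As a proof of principle, we construct a 29-channel array on homogeneous ground and bound its residual analytically. It reduces the noise by more than a factor 5 when half of the surface power is carried by body waves of unknown type and direction. All results are theoretical.
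\end{abstract}

\maketitle

\section{Introduction}
Since the first observation of gravitational waves (GWs) \cite{Abbott2016}, successive detector upgrades have pushed the observation band towards lower frequencies. Between 10 and 30\,Hz, surface detectors are expected to meet Newtonian noise (NN), the fluctuating attraction between the test masses and ground set in motion by seismic waves \cite{Saulson1984,Beccaria1998,Hughes1998,Harms2019}. Newtonian-noise cancellation (NNC) estimates this force from seismometer data and subtracts it \cite{Cella2000,Driggers2012,Coughlin2016}. The goal for LIGO A$^\sharp$ is a factor 2 suppression of the Rayleigh-wave contribution \cite{Sun2026}.

The first NNC system was built at Virgo by Koley {\it et al.}\ \cite{Koley2023}. It feeds optimized arrays of vertical geophones \cite{Badaracco2020}, 30 in each end building, into a static Wiener filter, and it is predicted to reduce NN by a factor 3. A test with a tiltmeter as target showed that the filter depends on the field it was trained on. The broadband reduction reached 10--15\,dB by day and less than 5\,dB by night, and a small amount of noise was added at 21--25\,Hz. The prediction is also limited by the fact that only vertical surface motion was measured, and three-axis and borehole measurements were proposed to improve it.

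Later work has refined the statistical approach. Adaptive filters outperform the static one at Virgo, but the faster they track the field, the larger their estimation error \cite{Koley2024}. Neural networks \cite{Kelleter2026} and optimized arrays \cite{Schillings2026} have been studied on synthetic fields. Correlations between NN and displacement are known in closed form for prescribed wave mixtures in homogeneous media \cite{Samy2026}, and NN can be integrated numerically over simulated fields in more complex ground \cite{Reumers2026,Koley2026}. All of these start from a particular field or ensemble of fields. The closest result with a field-independent filter is due to Harms and Venkateswara \cite{Harms2016}: on a flat surface, one tiltmeter cancels the NN of a Rayleigh mode from any direction (see \cite{Harms2015} for a related idea). For a mixture of body and surface waves, they found a reduction by about a factor 2.

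In this paper, we show that a field-independent filter exists for all wave types at once, and for sites with the structural features of Virgo. The starting point is that the ground obeys an equation of motion, which can be used to remove the volume integral from the NN. The tools are classical. Dyson observed that a GW drives an elastic body only where its shear modulus changes \cite{Dyson1969}, and our Eq.~(\ref{eq:interface}) is the reciprocal counterpart of this fact for the field of a test mass. Reciprocity was applied to static gravity changes by Walsh and Rice \cite{Walsh1979}. We also use the propagators of Thomson and Haskell \cite{Thomson1950} and the compactness-uniqueness argument of control theory \cite{Bardos1992}. To our knowledge, the resulting surface representation of NN and its consequences for NNC are new.

In Section \ref{sec:site}, we define the site and state the results. In Section \ref{sec:NN}, we derive the filter for layered ground with recesses. In Section \ref{sec:design}, we determine which sensors are required, extend the result to foundations and machines, and pass to finite arrays. The time-domain filter is discussed in Section \ref{sec:filter}, and an explicit array is analyzed in Section \ref{sec:principle}. Section \ref{sec:future} lists what an application still requires, and Section \ref{sec:conclusion} concludes.

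\section{Site characteristics}
\label{sec:site}
We use coordinates $\mathbf r=(\bm\varrho,z)$, with $z$ pointing down and the arm along $x$. Fields vary as $e^{-i\omega t}$, with $\omega=2\pi f$ in a fixed closed band of positive frequencies. Dot products do not include complex conjugation. Constants $C$ depend on the site and the band, but never on the seismic field.

The {\it layered model} fills $z>0$ with $M\geq0$ homogeneous layers over a half-space. Layer $l$ lies between $z_{l-1}$ and $z_l$, with $z_0=0$, and the half-space has index $M+1$. The {\it site} is a connected Lipschitz domain $\Omega$ made of finitely many homogeneous polyhedral pieces in welded contact. It differs from the layered model only in a compact subset of the open ball $B_a$ of radius $a$ around the origin. This region may contain recesses, platforms, piles, gaps and buildings. Each piece is isotropic and lossless, with density $\rho>0$ and Lam\'e parameters satisfying $\mu>0$ and $3\lambda+2\mu>0$. The wave speeds are $c_P$ and $c_S$, and $k_{P,S}=\omega/c_{P,S}$.

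With the stress $\sigma(\bxi)=\lambda(\nabla\cdot\bxi)\mathbf 1+\mu(\nabla\bxi+\nabla\bxi^\top)$, the displacement $\bxi$ obeys
\begin{equation}
Q(\bxi,\bu)\equiv\int_\Omega\left[\sigma(\bxi):\nabla\bu-\rho\omega^2\bxi\cdot\bu\right]\drm V=\ell(\bu)
\label{eq:motion}
\end{equation}
for all compactly supported $\bu$ in the Sobolev space $H^1$. The source term $\ell(\bu)=\int_{\partial\Omega}\bp\cdot\bu\,\drm S$ describes machines. Their load $\bp$ is an unknown element of a fixed finite-dimensional space of square-integrable loads, supported in a compact subset of $B_a$. In other words, the machines have fixed footprints and exert arbitrary forces. The rest of the surface is traction free.

We call a solution {\it admissible} if its $H^1$ norms over balls of unit radius are bounded. This includes body waves, all Rayleigh and Love modes, the waves emitted by the machines, and everything scattered by the structures. No assumption is made about direction, polarization or stationarity.

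The test mass is at $\mathbf r_0=(0,0,-h)$ with $h>0$, at a positive distance from $\Omega$. With $R=|\mathbf r-\mathbf r_0|$, its acceleration along the arm is \cite{Harms2019}
\begin{equation}
\delta a=\int_\Omega\rho\,\bxi\cdot\bT\,\drm V,\qquad \bT=-G\,\nabla\partial_x\frac1R .
\label{eq:NN}
\end{equation}
The integral is defined by inserting a smooth compactly supported cutoff $\chi(\mathbf r/\Lambda)$, equal to one near the origin, and letting $\Lambda\to\infty$. The calculations below show that the limit exists.

Let $\Sigma$ be the flat surface $z=0$, $\varrho>a$. We measure its motion by the weighted mean square
\begin{equation}
\|\bxi\|_\Sigma^2=\int_\Sigma|\bxi|^2W\,\drm S,\qquad W\propto(1+\varrho/a)^{-5},
\end{equation}
where $W$ has unit integral over $\Sigma$. We prove three statements.

(i) At each frequency there is a kernel $\bK$, with $\int_\Sigma|\bK|^2W^{-1}\drm S\leq C$, such that every admissible field satisfies
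\begin{equation}
\delta a=\int_\Sigma\bK\cdot\bxi\,\drm S .
\label{eq:main}
\end{equation}
Moreover, for every $\epsilon>0$ there is a finite array of three-axis sensors on $\Sigma$, the same for the whole band, and a time-invariant filter whose residual has power spectral density (PSD)
\begin{equation}
E(f)\leq\epsilon^2\left[S_\xi(f)+S_n(f)\right]
\label{eq:guarantee}
\end{equation}
for every ensemble of admissible fields. Here $S_\xi$ is an upper bound on the displacement PSD on $\Sigma$, and $S_n$ is the PSD of the self-noise, which is independent between channels.

(ii) If the site is the layered model with recesses cut into it and $\bp=0$, then $\delta a$ is the integral over $\partial\Omega$ of an explicit kernel, which decays as $R^{-4}$.

(iii) In the layered model, at all but isolated frequencies, there are admissible fields with $\delta a\neq0$ and no vertical motion anywhere on the surface.

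\section{Calculation of NN from surface displacement}
\label{sec:NN}
\subsection{Reduction to interfaces}
Since $\bT$ is the gradient of a harmonic function, $\nabla\bT$ is symmetric and traceless, and $\nabla^2\bT=0$. Within a homogeneous piece we therefore have
\begin{equation}
\sigma(\bxi):\nabla\bT=2\mu\,\partial_i\xi_j\,\partial_iT_j=2\mu\,\partial_i(\xi_j\partial_iT_j).
\end{equation}
We insert $\bu=\chi\bT$ in Eq.~(\ref{eq:motion}) and apply the divergence theorem to each piece $\Omega_j$. The terms containing $\nabla\chi$ are $O(\Lambda^{-1})$, because $\bT=O(\Lambda^{-3})$ and $\nabla\chi=O(\Lambda^{-1})$ on a region of volume $O(\Lambda^3)$. With $\mathbf n$ the outward normal, the limit is
\begin{equation}
\omega^2\delta a=2\sum_j\mu_j\int_{\partial\Omega_j}\bxi\cdot\partial_n\bT\,\drm S-\ell(\bT).
\label{eq:interface}
\end{equation}
Apart from the loads, NN is thus fixed by the displacement at the places where $\mu$ jumps. For homogeneous ground of any shape, this is the free surface alone.

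For the layered model, we use the horizontal Fourier transform
\begin{equation}
\hat\bT(\bk,z)=2\pi G\,\frac{k_x}{k}\,(\bk,ik)\,e^{-k(z+h)},\qquad k=|\bk| .
\label{eq:That}
\end{equation}
Consider a field $\bxi(z)e^{i\bk\cdot\bm\varrho}$, and let $\xi_\parallel$ and $\xi_\perp$ be its horizontal components along and across $\bk$. With $\mu_0=0$, Eq.~(\ref{eq:interface}) becomes
\begin{equation}
\begin{split}
\delta a&=\frac{4\pi G}{\omega^2}\,k\,k_x\,e^{-kh}\,\Gamma,\\
\Gamma&=\sum_{l=0}^M(\mu_{l+1}-\mu_l)\,e^{-kz_l}\left[\xi_\parallel(z_l)-i\xi_z(z_l)\right].
\end{split}
\label{eq:flat}
\end{equation}

As a check, take a Rayleigh wave with azimuth $\phi$ in a homogeneous half-space. Let $q_{P,S}^2=k^2-k_{P,S}^2$, and let the compressional potential be $e^{i\bk\cdot\bm\varrho-q_Pz}$. Vanishing shear traction gives the surface values
\begin{equation}
\xi_z=q_P\frac{k^2-q_S^2}{k^2+q_S^2},\qquad
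\xi_\parallel=ik\left(1-\frac{2q_Pq_S}{k^2+q_S^2}\right).
\label{eq:rayleigh}
\end{equation}
The usual sum of surface and bulk contributions is $\delta a=-2\pi iG\rho\cos\phi\,e^{-kh}(\xi_z+q_P-k)$. It agrees with Eq.~(\ref{eq:flat}) precisely when $(k^2+q_S^2)^2=4k^2q_Pq_S$, which is Rayleigh's equation.

\subsection{Removing the buried interfaces}
Equation (\ref{eq:interface}) still calls for sensors on the buried interfaces. Continuing surface data down to a depth $z$ amplifies errors by roughly $e^{kz}$, which normally makes such a continuation useless. Here the amplification is compensated by the factor $e^{-k(z+h)}$ in Eq.~(\ref{eq:That}). We now make this precise in a form that also covers recesses.

Let $\btau$ be the traction on horizontal planes, and let the index h denote horizontal parts. In a source-free layer, the Fourier transform of $\mathbf b=(\bxi,\btau)$ obeys $\partial_z\mathbf b=\mathbf A\mathbf b$, or
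\begin{equation}
\begin{split}
\partial_z\bxi_{\rm h}&=\btau_{\rm h}/\mu-i\bk\,\xi_z,\\
\partial_z\xi_z&=(\tau_z-i\lambda\,\bk\cdot\bxi_{\rm h})/(\lambda+2\mu),\\
\partial_z\btau_{\rm h}&=(\mu k^2-\rho\omega^2)\bxi_{\rm h}\\
&\quad+\bk\,\frac{\mu(3\lambda+2\mu)\,\bk\cdot\bxi_{\rm h}-i\lambda\tau_z}{\lambda+2\mu},\\
\partial_z\tau_z&=-\rho\omega^2\xi_z-i\bk\cdot\btau_{\rm h}.
\end{split}
\label{eq:ode}
\end{equation}
The eigenvalues of $\mathbf A$ are $\pm q_P$ and, twice, $\pm q_S$. The propagator $\mathbf P(z,z')$, which maps $\mathbf b(z')$ to $\mathbf b(z)$, is a product of exponentials of these matrices \cite{Thomson1950}. It is an entire function of $\bk$ and $\omega$.

For a $6\times6$ matrix with eigenvalues $q$, the Schur decomposition gives \cite{VanLoan1977}
\begin{equation}
\|e^{\mathbf Ad}\|\leq e^{|d|\max|\Re q|}\sum_{m=0}^5\frac{(\|\mathbf A\|_{\rm F}|d|)^m}{m!},
\label{eq:schur}
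\end{equation}
where $\|\cdot\|_{\rm F}$ is the Frobenius norm in any fixed units. For complex $\bk$ with $|\Im\bk|\leq1$, we have $|\Re q|\leq|\Re\bk|+1+k_S$. By Cauchy's estimates, $\mathbf P$ and each of its $\bk$ derivatives are therefore bounded, for real $\bk$ and bounded depths, by a polynomial in $k$ times $e^{k|z-z'|}$.

We define an auxiliary field $\bv$ and its traction $\btau_v$ by
\begin{equation}
\begin{pmatrix}\hat\bv\\ \hat\btau_v\end{pmatrix}(z)=\sum_{l:\,z_l>z}2(\mu_{l+1}-\mu_l)\,\mathbf P(z,z_l)\begin{pmatrix}0\\ \partial_z\hat\bT(z_l)\end{pmatrix},
\label{eq:v}
\end{equation}
so that $\bv=0$ below $z_M$. The kernel announced in statement (ii) is
\begin{equation}
\bK_0=\sigma(\bw)\,\mathbf n,\qquad \bw=(\bT+\bv)/\omega^2 .
\label{eq:kernel}
\end{equation}

We first verify its decay. The factor $\partial_z\hat\bT(z_l)$ is homogeneous of degree two in $\bk$, times $e^{-k(z_l+h)}$. Together with the bound on $\mathbf P$, this shows that every derivative of order $m$ of Eq.~(\ref{eq:v}) is bounded by $C_mk^{2-m}e^{-kh/2}$. We split the inverse Fourier integral smoothly into shells $k\sim2^j$. Estimating each shell directly, or after five integrations by parts, bounds it by
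\begin{equation}
C\,2^{4j}e^{-2^jh/4}\min\{1,(2^j\varrho)^{-5}\}.
\end{equation}
The sum over $j$ is at most $C(1+\varrho)^{-4}$. The same holds for $\nabla\bv$, by Eq.~(\ref{eq:ode}). Hence $\bw=O(R^{-3})$, while $\nabla\bw$ and $\bK_0$ are $O(R^{-4})$.

Next, $\nabla\cdot\sigma(\bT)=0$ within each layer, and $\bv$ is a free solution there. Consequently
\begin{equation}
\nabla\cdot\sigma(\bw)+\rho\omega^2\bw=\rho\,\bT .
\label{eq:adjoint}
\end{equation}
The field $\bw$ is continuous across the interfaces. So is its traction, because Eq.~(\ref{eq:v}) makes the jump of $\btau_v$ cancel the jump of $2\mu\,\partial_z\bT$, the traction of $\bT$. Thus Eq.~(\ref{eq:adjoint}) holds throughout $z>0$. No boundary condition was imposed on $\bw$, so it also solves this equation in any domain obtained by cutting recesses.

On such a domain, we multiply Eq.~(\ref{eq:adjoint}) by $\chi\bxi$ and integrate by parts:
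\begin{equation}
\int_\Omega\chi\rho\,\bxi\cdot\bT\,\drm V=\int_{\partial\Omega}\chi\,\bK_0\cdot\bxi\,\drm S-Q(\bw,\chi\bxi).
\label{eq:green}
\end{equation}
By symmetry of $Q$, the last term differs from $Q(\bxi,\chi\bw)=\ell(\chi\bw)$ only through terms containing $\nabla\chi$, which are again $O(\Lambda^{-1})$. We obtain
\begin{equation}
\delta a=\int_{\partial\Omega}\bK_0\cdot\bxi\,\drm S-\ell(\bw).
\label{eq:exact}
\end{equation}
For $\ell=0$, this proves statement (ii). The derivation is valid for any compactly supported source $\ell$ that is bounded on $H^1$, which we will use below.

\section{System design}
\label{sec:design}
\subsection{Instrumentation}
Vertical geophones were chosen at Virgo because Love waves contaminate horizontal channels \cite{Koley2023}. Equation (\ref{eq:flat}) does not contain $\xi_\perp$, so the exact filter rejects Love and SH waves by construction. For a single Rayleigh mode, $\xi_\parallel$ is proportional to $\xi_z$, and the equation reduces to the tilt $k_x\xi_z$ used in \cite{Harms2016}. For general fields, the horizontal channels cannot be omitted.

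To see this, let $k$ be smaller than $k_P$ of the bottom half-space. There, $\mathbf A$ is diagonalizable with imaginary eigenvalues, so every surface displacement with zero traction continues to an admissible field. We choose $\xi_\parallel(0)=1$ and $\xi_\perp(0)=\xi_z(0)=0$. The coefficient $\Gamma(k,\omega)$ in Eq.~(\ref{eq:flat}) is then entire in $k$ and $\omega$. At $k=\omega=0$, the displacement is independent of depth and the sum telescopes to $\Gamma=\mu_{M+1}>0$. Hence $\Gamma(0,\omega)$ has only isolated zeros. At all other frequencies, $\delta a\neq0$ for small $k>0$ and $k_x\neq0$. This proves statement (iii).

Vertical seismometers and tiltmeters on the surface read zero for this field. Any estimate formed from them is the same for $\bxi$ and $-\bxi$, and errs by at least $|\delta a|$ for one of the two. More sensors, adaptive filters or neural networks do not change this.

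\subsection{Platforms, piles and machines}
We now prove Eq.~(\ref{eq:main}) for a general site. Let $D_j=\Omega\cap B_{ja}$. The central estimate is that surface motion controls both the buried field and the machine loads:
\begin{equation}
\|\bxi\|_{L^2(D_4)}+\|\bp\|\leq C\|\bxi\|_\Sigma .
\label{eq:obs}
\end{equation}
We derive it in three steps. The standard facts used along the way, namely Korn's inequality, the trace and Rellich theorems, and elliptic regularity, can be found in \cite{McLean2000}.

{\it First, source-free fields of the layered model are band limited.} Korn's inequality in a half-space bounds $\int|\nabla\bu|^2$ by a constant times the elastic energy. Since $|\nabla\bu|^2\geq k^2|\bu|^2$ for each Fourier component, there is a wavenumber $\kappa_0$, larger than every $k_S$ in the band, such that
\begin{equation}
Q(\bu,\bu^*)\geq C^{-1}\|\bu\|_{H^1}^2\qquad\text{for }k\geq\kappa_0 .
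\label{eq:coercive}
\end{equation}
This also holds for the depth profile at each single $\bk$.

Take a source-free admissible field, and restrict its spectrum smoothly to a compact subset of $k>\kappa_0$. Let $\Pi$ project onto the eigenvalues $q_P,q_S>0$ of $\mathbf A$ in the bottom half-space. Then $\Pi\mathbf b(z_M)=e^{-\mathbf A(z-z_M)}\Pi\mathbf b(z)$ for $z>z_M$. We average over a unit depth interval and move this interval to infinity. The multiplier and its $\bk$ derivatives decay exponentially while $\mathbf b$ stays bounded, so $\Pi\mathbf b(z_M)=0$.

At each $\bk$, the map $\bxi(0)\mapsto\Pi\mathbf P(z_M,0)(\bxi(0),0)$ is injective, since a null vector would give a decaying traction-free solution in conflict with Eq.~(\ref{eq:coercive}). The map therefore has a smooth left inverse, and the restricted field vanishes. Thus the spectrum lies in $k\leq\kappa_0$.

{\it Second, we bound the field in terms of its near zone:}
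\begin{equation}
\|\bxi\|_{L^2(D_4)}\leq C\left(\|\bxi\|_{H^1(D_2)}+\|\bxi\|_\Sigma\right).
\label{eq:near}
\end{equation}
Let $\eta$ be a smooth function equal to zero on $B_a$ and to one outside $B_{2a}$. Then $\bm\zeta=\eta\bxi$ is an admissible field of the layered model with source
\begin{equation}
\ell_\eta(\bu)=Q(\eta\bxi,\bu)-Q(\bxi,\eta\bu),
\end{equation}
because $Q(\bxi,\eta\bu)=0$. Only terms containing $\nabla\eta$ survive in the difference, so
\begin{equation}
|\ell_\eta(\bu)|\leq C\|\bxi\|_{H^1(D_2)}\|\bu\|_{H^1(D_2)} .
\label{eq:source}
\end{equation}
Let $\psi(k)$ be a smooth horizontal low-pass filter, equal to one for $k\leq2\kappa_0$ and to zero for $k\geq3\kappa_0$.

The high-pass part $(1-\psi)\bm\zeta$ has the source $\ell_\eta((1-\psi)\bu)$. By Eq.~(\ref{eq:coercive}) and the Lax--Milgram theorem, this source has an $H^1$ solution with spectrum in $k\geq2\kappa_0$ and norm at most $C\|\bxi\|_{H^1(D_2)}$. Its difference from $(1-\psi)\bm\zeta$ is source free with spectrum in $k\geq2\kappa_0$, and vanishes by the first step. This bounds the high-pass part.

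For the low-pass part, we multiply Eq.~(\ref{eq:ode}) in position space by $\eta$. This gives $\partial_z(\eta\mathbf b)=\mathbf A(\eta\mathbf b)+\mathbf m$. The commutator $\mathbf m$ is supported in $D_2$ and contains at most first derivatives of $\bxi$, so its $L^2$ norm is at most $C\|\bxi\|_{H^1(D_2)}$. Since $\eta\btau=0$ at the surface,
\begin{equation}
\begin{split}
\psi(\eta\mathbf b)(z)&=\psi\mathbf P(z,0)\,(\bm\zeta(0),0)\\
&\quad+\int_0^z\psi\mathbf P(z,z')\,\mathbf m(z')\,\drm z' .
\end{split}
\end{equation}
For $z\leq4a$, the multipliers $\psi\mathbf P$ are smooth and compactly supported in $\bk$. They act as convolutions with kernels that decay faster than any power of $\varrho$. On $D_4$, the first term is therefore at most $C\|\bxi\|_\Sigma$ and the second at most $C\|\mathbf m\|_{L^2}$. The remaining part $(1-\eta)\bxi$ is supported in $D_2$, and Eq.~(\ref{eq:near}) follows.

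{\it Third, we remove the near-zone term.} Testing Eq.~(\ref{eq:motion}) with $\bxi^*$ times a squared cutoff, and using the Korn and trace inequalities, gives the local energy estimate
\begin{equation}
\|\bxi\|_{H^1(D_j)}\leq C\left(\|\bxi\|_{L^2(D_{j+1})}+\|\bp\|\right).
\label{eq:energy}
\end{equation}
Suppose that Eq.~(\ref{eq:obs}) fails. Then there is a sequence of frequencies and admissible fields for which its left side equals one while $\|\bxi\|_\Sigma\to0$. By Eqs.~(\ref{eq:near}) and (\ref{eq:energy}), $\|\bxi\|_{L^2(D_3)}+\|\bp\|$ stays bounded away from zero. By Eq.~(\ref{eq:energy}), the fields are bounded in $H^1(D_3)$. Along a subsequence, the frequencies and loads converge, and the fields converge weakly in $H^1(D_3)$ and strongly in $L^2(D_3)$. The limit $(\bxi,\bp)$ is nonzero and solves Eq.~(\ref{eq:motion}) in $D_3$. It has zero displacement and zero traction on $\Sigma\cap B_{3a}$.

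Extended by zero across this surface, the limit solves an elliptic system with constant coefficients. It is therefore analytic there and vanishes in the adjacent piece. If it vanishes on one side of a face between two pieces, then near that face it solves the constant-coefficient system of the other side, and vanishes there too. Since $D_3$ remains connected when the edges are removed, $\bxi=0$ in $D_3$. Equation (\ref{eq:motion}) then gives $\bp=0$. This contradiction proves Eq.~(\ref{eq:obs}).

Finally, we split $\bxi=(1-\eta)\bxi+\bm\zeta$ in Eq.~(\ref{eq:NN}) and apply Eq.~(\ref{eq:exact}) to $\bm\zeta$ in the layered model:
\begin{equation}
\delta a=\int_{D_2}\rho(1-\eta)\,\bxi\cdot\bT\,\drm V+\int_\Sigma\eta\,\bK_0\cdot\bxi\,\drm S-\ell_\eta(\bw).
\end{equation}
The middle term is at most $C\|\bxi\|_\Sigma$, because $|\bK_0|^2/W=O(\varrho^{-3})$ is integrable. The other two obey the same bound by Eqs.~(\ref{eq:source}), (\ref{eq:energy}) and (\ref{eq:obs}). Thus $\delta a$ is a bounded linear functional of the surface displacement in $L^2(\Sigma,W\drm S)$. The Riesz representation theorem gives Eq.~(\ref{eq:main}) and the stated bound on $\bK$.

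\subsection{Array configuration}
We divide the annulus $a<\varrho<\varrho_0$ into cells of diameter at most $\Delta$. Cell $j$ receives one sensor at $\mathbf r_j$, and the NN estimate is
\begin{equation}
\delta\hat a=\sum_j\mathbf g_j\cdot\bxi(\mathbf r_j),\qquad \mathbf g_j=\int_{{\rm cell}\ j}\bK\,\drm S .
\end{equation}
The residual has three contributions.

The surface beyond $\varrho_0$ is omitted. By the Cauchy--Schwarz inequality, its contribution has a PSD of at most $CS_\xi\int_{\varrho>\varrho_0}W\drm S\leq CS_\xi\varrho_0^{-3}$.

The field varies within each cell. Near the annulus, the ground is homogeneous with a flat free surface. Elliptic regularity and Eq.~(\ref{eq:obs}), applied with $\varrho_0$ in place of $a$, give $|\nabla\bxi|\leq C(\varrho_0)\|\bxi\|_\Sigma$ there. Since $\bK$ is integrable, this contribution has a PSD of at most $C'(\varrho_0)\Delta^2S_\xi$.

The sensor noise contributes $S_n\sum_j|\mathbf g_j|^2\leq S_n\Delta^2\int_\Sigma|\bK|^2\drm S$.

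Choosing first $\varrho_0$ and then $\Delta$ proves Eq.~(\ref{eq:guarantee}) and completes statement (i). The seismic terms obey the same bounds for a single realization, such as a transient, with $S_\xi$ replaced by $\sup_\Sigma|\bxi|^2$.

For the layered model without machines, the convergence rate can be given. The field has its spectrum in $k\leq\kappa_0$, so $\bK_0$ may be replaced by $\psi\bK_0$, which also decays as $\varrho^{-4}$. The product $(\psi\bK_0)\cdot\bxi$ has its spectrum in $k\leq4\kappa_0$. By Poisson summation, a square grid of fixed spacing $\Delta<\pi/(2\kappa_0)$ with gains $\Delta^2\psi\bK_0(\mathbf r_j)$ is then exact. Keeping the $N_s$ stations nearest to the test mass leaves
\begin{equation}
|\delta a-\delta\hat a|\leq\frac{C}{N_s}\sup_{z=0}|\bxi| .
\end{equation}

\section{Static filtering}
\label{sec:filter}
The kernel of statement (ii) corresponds to a filter of finite duration. For real $\bk$ and complex $\omega$, the eigenvalue $q^2=k^2-\omega^2/c^2$ satisfies
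\begin{equation}
(\Re q)^2=\tfrac12\left(|q^2|+\Re(q^2)\right)\leq k^2+(\Im\omega)^2/c^2 .
\end{equation}
We insert this in Eqs.~(\ref{eq:schur}) and (\ref{eq:v}) and integrate over $\bk$. It follows that $\omega^2\bK_0$ is entire in $\omega$ and bounded by a polynomial in $|\omega|$ times $e^{t_S|\Im\omega|}$, where
\begin{equation}
t_S=\sum_{l=1}^M\frac{z_l-z_{l-1}}{c_{S,l}}
\end{equation}
is the vertical shear-wave travel time through the layers. By the Paley--Wiener--Schwartz theorem \cite{Hormander1983}, a function with these properties is the Fourier transform of a distribution supported in $|t|\leq t_S$.

The second time derivative of $\delta a$ at time $t$ is therefore determined by surface data between $t-t_S$ and $t+t_S$. For 30\,m of soil with $c_S=200$\,m/s, we have $t_S=0.15$\,s. For homogeneous ground, with or without recesses, the relation is instantaneous:
\begin{equation}
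\frac{\drm^2\delta a}{\drm t^2}=-2\mu\int_{\partial\Omega}\bxi(\mathbf r,t)\cdot\partial_n\bT\,\drm S .
\end{equation}
Band-pass and resampling stages add their own delay, as in the present pipeline \cite{Koley2023}.

The Wiener filter of a given array minimizes the residual for a given ensemble. Equation (\ref{eq:guarantee}) thus also bounds the Wiener residual of our array for every ensemble, and it bounds what ideal adaptation could still gain. In practice, adaptation has a cost. A filter with $L$ coefficients that tracks changes on a time scale $t_{\rm v}$ leaves a relative residual power of at least $L/(ft_{\rm v})$ \cite{Koley2024}. For $L=100$ at 10\,Hz, this limits the amplitude reduction to 19 for hour-long changes and to 2.4 for minute-long changes. Our filter is computed from the site and has nothing to track, so this limit does not apply.

\section{Proof of principle}
\label{sec:principle}
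We now show that a small array can already give a useful guarantee. We take a homogeneous half-space with Poisson ratio $1/4$, no machines, and a design frequency at which the Rayleigh wavenumber $\kappa$ satisfies $\kappa h=1/2$. An example is $f=20$\,Hz with a Rayleigh speed of 250\,m/s and $h\approx1$\,m. All plane waves have $s=k/\kappa\leq1$. In terms of the surface displacement, Eq.~(\ref{eq:flat}) reads
\begin{equation}
\delta a=\mathcal A\,F(s)\cos\phi\,(\xi_\parallel-i\xi_z),
\label{eq:target}
\end{equation}
with $F(s)=s^2e^{(1-s)/2}$ and $\mathcal A=4\pi G\mu\kappa^2e^{-1/2}/\omega^2$.

The array has one station below the test mass, 8 on a ring of radius $2/\kappa$, and 10 on a ring of radius $3/\kappa$. In the example, the radii are 4\,m and 6\,m. The stations of each ring are equally spaced in azimuth $\theta$, starting at $\theta=0$. Writing $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ for the averages over the inner and outer ring, the filter is
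\begin{equation}
\begin{split}
\delta\hat a/\mathcal A&=0.644\left[\xi_x(0)-\langle\xi_x\rangle_1\right]\\
&\quad-1.417\,\langle\xi_x\cos2\theta+\xi_y\sin2\theta\rangle_1\\
&\quad-2.640\,\langle\xi_z\cos\theta\rangle_1+1.541\,\langle\xi_z\cos\theta\rangle_2 .
\end{split}
\label{eq:array}
\end{equation}
It uses 29 channels with nonzero gain. The sum of the squared gains is less than $1.28\,\mathcal A^2$.

As in Aki's analysis of circular arrays \cite{Aki1957}, a ring of $n$ stations and radius $r$ has the response
\begin{equation}
\langle e^{i\bk\cdot\bm\varrho}e^{im\theta}\rangle=\sum_{j\equiv m\ ({\rm mod}\ n)}i^jJ_j(kr)\,e^{ij\phi}.
\end{equation}
Keeping the terms $j=m$ gives
\begin{equation}
\frac{\delta\hat a-\delta a}{\mathcal A}=\cos\phi\,(\epsilon_\parallel\xi_\parallel-i\epsilon_z\xi_z)+\sin\phi\,\epsilon_\perp\xi_\perp,
\label{eq:error}
\end{equation}
where
\begin{equation}
\begin{split}
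\epsilon_z&=2.640J_1(2s)-1.541J_1(3s)-F(s),\\
\epsilon_\parallel&=1.417J_2(2s)+0.644[1-J_0(2s)]-F(s),\\
\epsilon_\perp&=1.417J_2(2s)-0.644[1-J_0(2s)].
\end{split}
\label{eq:eps}
\end{equation}
The terms $j\neq m$ are bounded using $|J_j(x)|\leq(x/2)^{|j|}/|j|!$. They add at most $7.1\times10^{-4}|\xi_z|+2.01\times10^{-3}|\bxi_{\rm h}|\leq0.0022\,|\bxi|$ to Eq.~(\ref{eq:error}).

\begin{table}
\caption{The functions of Eq.~(\ref{eq:eps}) in units of $10^{-3}$, evaluated from tabulated Bessel functions \cite{Abramowitz1964}. All three vanish at $s=0$.}
\label{tab:errors}
\begin{ruledtabular}
\begin{tabular}{crrr}
$s$&$\epsilon_z$&$\epsilon_\parallel$&$\epsilon_\perp$\\ \hline
0.1&$18.4$&$-2.2$&$0.6$\\
0.2&$16.0$&$-6.2$&$2.5$\\
0.3&$3.6$&$-9.2$&$5.2$\\
0.4&$-10.1$&$-9.6$&$8.4$\\
0.5&$-19.1$&$-7.0$&$11.6$\\
0.6&$-20.3$&$-2.1$&$14.0$\\
0.7&$-14.3$&$3.5$&$14.9$\\
0.8&$-4.4$&$7.5$&$13.4$\\
0.9&$3.2$&$7.3$&$8.8$\\
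1.0&$0.1$&$-0.2$&$0.2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:errors} lists the three functions at steps of 0.1. By quadratic interpolation, each is bounded on $[0,1]$ by the sum of three terms: its largest tabulated modulus, one eighth of its largest second difference in modulus, and $10^{-3}/(9\sqrt3)$ times a bound on its third derivative. Since $|J_j'''|\leq1/2$ and $|F'''|\leq5$, the third derivatives of $\epsilon_z$, $\epsilon_\parallel$ and $\epsilon_\perp$ are at most 37, 14 and 9. Allowing for rounding, we find $|\epsilon_z|\leq0.026$, $|\epsilon_\parallel|\leq0.012$ and $|\epsilon_\perp|\leq0.017$. The Cauchy--Schwarz inequality then gives
\begin{equation}
|\delta\hat a-\delta a|\leq\mathcal A\,|\bxi|\times
\begin{cases}0.031,&0\leq s\leq1,\\ 0.0025,&s=1,\end{cases}
\label{eq:bound}
\end{equation}
for every direction and polarization.

Consider a field of mutually uncorrelated plane waves. Let $S_R$ and $S_B$ be the three-axis surface PSDs of its Rayleigh and body waves. Whatever their directions,
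\begin{equation}
E/\mathcal A^2\leq0.0025^2S_R+0.031^2S_B+1.28\,S_n .
\label{eq:abs}
\end{equation}
To express this as a relative residual $\mathcal R=E/N$, where $N$ is the NN PSD, we take the Rayleigh waves to be isotropic. Equation (\ref{eq:rayleigh}) gives $i\xi_\parallel/\xi_z=-0.68125$, so they alone contribute
\begin{equation}
\frac{(1-0.68125)^2}{2(1+0.68125^2)}\,\mathcal A^2S_R>0.0346\,\mathcal A^2S_R
\end{equation}
to $N$. With ${\rm SNR}^2=S_R/S_n$, we obtain
\begin{equation}
\mathcal R\leq1.9\times10^{-4}+0.028\,\frac{S_B}{S_R}+\frac{37}{{\rm SNR}^2}.
\end{equation}
For ${\rm SNR}=100$, the same filter reduces the NN amplitude by at least a factor 16 without body waves, 10 for $S_B=S_R/5$, and 5.5 for $S_B=S_R$.

A direct comparison with vertical arrays is possible within this model. Let the body waves have isotropic azimuths, purely longitudinal horizontal surface motion, and $k\to k_P$. This is the limit of SV waves at the critical angle, for which $s=0.5308$ and $F^2/2=0.0635$. For $S_B=S_R$, they produce 64\% of the NN power. Being independent of the Rayleigh waves, this part cannot be estimated from vertical data. No array of vertical surface sensors can therefore reduce the amplitude by more than a factor 1.25, regardless of its size, self-noise and filter. For the same field and ${\rm SNR}=100$, Eq.~(\ref{eq:abs}) guarantees a factor above 9.

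\section{Preparations for an application at a real site}
\label{sec:future}
Our filter replaces knowledge of the field by knowledge of the ground, and the effect of an imperfect ground model can be written down exactly. Suppose that, in the setting of statement (ii), the true density and stress law differ from the model by $\delta\rho$ and $\delta\sigma$ in a bounded region. Repeating the step from Eq.~(\ref{eq:green}) to Eq.~(\ref{eq:exact}) adds the term
\begin{equation}
\int_\Omega\left[\delta\sigma(\bxi):\nabla\bw-\delta\rho\,\bxi\cdot\bv\right]\drm V .
\end{equation}
Both weights decay as $R^{-4}$, so a survey should concentrate on the ground near the test mass. For a homogeneous model, $\bv=0$ and $\nabla\bw$ is traceless, and only errors in the shear modulus matter.

Several limitations remain. The proof of statement (i) does not provide a value for its constant. Sensors inside $B_a$ can only improve the attainable performance, but we have not shown that a useful accuracy is reached with an array that fits in the Virgo buildings. Stiff slabs and piles may require large gains, and hence low self-noise and accurate calibration. This has to be evaluated with a structural model of the site.

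The formulas of Section \ref{sec:NN} remain valid for complex moduli, but statement (i) has been proven only for lossless ground. Underground test masses, atmospheric NN, and the gravity of the machines' own moving parts are not covered. Finally, the factors in Section \ref{sec:principle} refer to homogeneous ground at one frequency. They cannot be compared directly with the factor 3 predicted from measured correlations at Virgo, and we have not tested the filter on data.

\section{Conclusion}
\label{sec:conclusion}
We have shown that the seismic NN of a surface detector is a fixed and stable linear functional of the three-axis surface displacement. The result holds for all wave types in layered elastic ground with local structures and machines. A single finite array and a time-invariant filter therefore reach any prescribed accuracy, however the field changes. For layered ground with recesses, the kernel is explicit, decays as $R^{-4}$, and needs data only within one vertical shear-wave travel time.

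This extends field-independent cancellation from a single Rayleigh mode on a flat surface to arbitrary fields at a structured site. It also identifies a limit of the present Virgo design that adaptive filtering cannot remove: some fields produce NN without any vertical surface motion. In a homogeneous model, 29 channels that include horizontal components guarantee a reduction by more than a factor 5 with half of the surface power in arbitrary body waves. Adding horizontal channels and measuring the elastic structure near the test masses are the next steps towards testing this design.

\end{document}
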